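\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\bsl}{\backslash}
\newcommand{\bA}{\mathbf A}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\capa}{\operatorname{cap}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Polynomial mixing of the BCZ map]{Polynomial mixing of the BCZ map in covers of $\SL(2,\Z)\bsl\SL(2,\R)$ and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the BCZ map, which generates the denominators of the Farey sequence, is mixing of all orders at a polynomial rate. The same holds for its lift to $\Delta\bsl\SL(2,\R)$, where $\Delta$ is any finite index subgroup of $\SL(2,\Z)$. Mixing of the BCZ map without a rate was recently obtained by Artiles, Best, and Bordignon. Our main step is a power saving for twisted ergodic sums which is uniform in the frequency, and which shows that spectral measures are H\"older continuous. As applications, we show that distant gaps and residue classes in the Farey sequence decorrelate polynomially, and that the correlation constants $A(n)$ of the Farey index satisfy $A(n)=9+O(n^{-\delta})$. This answers a question of Boca, Gologan, and Zaharescu, who asked whether $A(n)$ is bounded.
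\end{abstract}

\maketitle

\section{Introduction}

Let $\FF(Q)$ be the Farey sequence of level $Q$, that is, the reduced fractions $p/q$ with $1\leq q\leq Q$ in increasing order. Boca, Cobeli, and Zaharescu \cite{BCZ} observed that if $q,q',q''$ are consecutive denominators, then $(q/Q,q'/Q)$ is sent to $(q'/Q,q''/Q)$ by the area preserving map
\[(t,t')\mapsto\left(t',\left\lfloor\frac{1+t}{t'}\right\rfloor t'-t\right)\]
of the triangle $\TT=\{(t,t')\in(0,1]^2:t+t'>1\}$. Athreya and Cheung \cite{AC} identified this \emph{BCZ map} as a return map of the horocycle flow. They deduced that it is ergodic with zero entropy, and asked whether it is mixing. Cheung and Quas \cite{CQ} proved weak mixing, which Artiles \cite{A} extended to lattice surfaces, and Artiles, Best, and Bordignon \cite{ABB} have now proved mixing. A recent preprint \cite{O} asserts that every mixing transformation is mixing of all orders. All of these statements are qualitative.

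Polynomial rates are known for the horocycle flow \cite{R} and for its smooth time changes \cite{FU,KR}. They do not pass to the BCZ map. Its $n$th iterate is determined by a triangle that contains exactly $n$ primitive lattice points, so an error of one in a lattice point count cannot be neglected. Already to bound the spectral measure near the frequency $1/2$, one has to control the parity of this count.

In this paper, we prove polynomial mixing of all orders. We work in the setting of Heersink \cite{H1,H2}, who lifted the section of Athreya and Cheung to the finite covers of $\SL(2,\Z)\bsl\SL(2,\R)$. His key observation is that arithmetic subsets of $\FF(Q)$ occupy unions of sheets of the lifted section, so that they can be studied through expanding horocycles in the cover. Our theorems hold in every such cover, congruence or not.

The proof has two parts. The first is a bound for twisted ergodic sums. Raising the top of the section slightly inserts new returns between distant pieces of an orbit and changes their relative phase. Cheung and Quas \cite{CQ} used one such extra return to exclude eigenfunctions. We use it to gain a constant factor in $L^2$ at each of about $\log n$ scales, in the spirit of Dolgopyat \cite{D}; see also \cite{BS} for the relation between twisted sums and spectral measures. The difficulty is that the gain fails on a set of small but fixed measure, on which a twisted sum might be concentrated. The main new ingredient is an outer measure which dominates the mass of all twisted sums, and for which these exceptional sets are still small. The second part passes from twisted sums to mixing by a discrete form of the shearing argument of Marcus \cite{M}.

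In Section \ref{Sec:Farey}, we describe the lifted map and state our results. Section \ref{Sec:Twist} contains the bound for twisted sums. In Section \ref{Sec:Mix}, we deduce mixing and its consequence for Farey statistics. Finally, Section \ref{Sec:Index} treats the correlations of the Farey index.

\section{Farey sequences and the BCZ map in covers}\label{Sec:Farey}

Let $G=\SL(2,\R)$ and $\Gamma=\SL(2,\Z)$. Fix a finite index subgroup $\Delta\subseteq\Gamma$, and let $\mu$ be the Haar probability measure on $X=\Delta\bsl G$. Vectors are rows, and $e(z)=e^{2\pi iz}$. For $x=\Delta M$, let $\Lambda_x=\Z^2M$, and let $\hat\Lambda_x$ be its set of primitive vectors. A vector $v=(v_1,v_2)$ with $v_2>0$ has \emph{height} $v_2$ and \emph{slope} $s(v)=v_1/v_2$. Primitive vectors of height at most $y$ have slopes at least $y^{-2}$ apart. We frequently use Siegel's formula \cite{S}: the $\mu$-average of the number of nonzero points of $\Lambda_x$ in a Borel set is the area of that set.

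Define
\[h(s)=\begin{pmatrix}1&0\\-s&1\end{pmatrix},\qquad
a(y)=\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix},\qquad
b(\tau,\sigma)=\begin{pmatrix}(1+\tau)^{-1}&\sigma\\0&1+\tau\end{pmatrix}.\]
The matrices $b=b(\tau,\sigma)$ with $\tau>-1$ form a group $B$, and we write $|b|=|\tau|+|\sigma|$. The matrix $h(s)$ subtracts $s$ from all slopes, while $a(y)$ divides heights by $y$ and multiplies slopes by $y^2$. If $1+\tau+\sigma s>0$, then $b(\tau,\sigma)$ multiplies the height of a vector of slope $s$ by $1+\tau+\sigma s$ and changes its slope to $s'$, where
\begin{equation}\label{Eq:comm}
s'=\frac{s}{(1+\tau)(1+\tau+\sigma s)}\quad\text{and}\quad b(\tau,\sigma)h(s')=h(s)b(\tau+\sigma s,\sigma).
\end{equation}

Let $\Omega$ be the set of $x\in X$ such that $\hat\Lambda_x$ contains a vector $(0,t)$ with $0<t\leq1$, and write $t=t(x)$. The returns of $xh(s)$ to $\Omega$ occur at the slopes of the vectors in $\hat\Lambda_x$ of height at most $1$. We recall the description of the first return map $T:\Omega\to\Omega$ from \cite{AC,H1}. We have $\Omega\cong\Delta\bsl\Gamma\times\TT$ via
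\[(\Delta\gamma,t,t')\mapsto\Delta\gamma\begin{pmatrix}1/t&t'\\0&t\end{pmatrix},\]
and in these coordinates
\[T(\Delta\gamma,t,t')=\left(\Delta\gamma\begin{pmatrix}0&1\\-1&\nu\end{pmatrix},t',\nu t'-t\right),\qquad\nu=\nu(t,t')=\left\lfloor\frac{1+t}{t'}\right\rfloor.\]
For $\Delta=\Gamma$ this is the BCZ map. The return time is $R=1/(tt')\geq1$, and we let $s_j(x)$ be the time of the $j$th return. The map $T$ preserves the probability measure $m$ which is uniform on the sheets and equal to $2\,dt\,dt'$ on $\TT$. The flow is the suspension of $T$ under $R$, with $d\mu=\kappa\,dm\,ds$ and $\kappa=3/\pi^2$. We use the following two consequences.
\begin{enumerate}[(i)]
\item\label{F:transfer} If $I$ is a half-open interval of length at most $1$, then $(x,s)\mapsto xh(s)$ is injective on $\Omega\times I$ and carries $\kappa\,dm\,ds$ to a restriction of $\mu$.
\item\label{F:scale} For $0<y\leq1$, the set $\Omega_y=\{x\in\Omega:t(x)\leq y\}$ has measure $y^2$. The map $x\mapsto xa(y)$ is a bijection $\Omega_y\to\Omega$ which carries $y^{-2}m$ to $m$, and it conjugates the first return map $T_y$ of $\Omega_y$ to $T$.
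\end{enumerate}

For a bounded Borel function $F$ on $\Omega$, extended by zero to $X$, and $0<\alpha\leq1$, set
\[\|F\|_{(\alpha)}=\sup|F|+\sup_{0<|b|\leq1/2}|b|^{-\alpha}\int_\Omega|F(xb)-F(x)|\,dm(x).\]
This norm is finite for the usual observables. Indeed, if $(t,t')$ is at distance at least $3|b|^{1/2}$ from $\partial\TT$, then $b$ preserves the sheet and moves $(t,t')$ to $((1+\tau)t,(1+\tau)t'+\sigma/t)$, a distance of at most $2|b|^{1/2}$. Hence $\|F\|_{(\alpha/2)}<\infty$ if $F$ is $\alpha$-H\"older on each sheet. Likewise $\|F\|_{(1/2)}\ll1$ if $F$ is the characteristic function of a set which meets each sheet in a convex set. Our main result is the following.

\begin{theorem}\label{T:Mix}
Let $r\geq1$ and $0<\alpha\leq1$. There exists $\delta=\delta(\Delta,r,\alpha)>0$ such that for all integers $n_0<\cdots<n_r$ with $d=\min_j(n_j-n_{j-1})$, and all $F_0,\ldots,F_r$,
\[\left|\int_\Omega\prod_{j=0}^rF_j\circ T^{n_j}\,dm-\prod_{j=0}^r\int_\Omega F_j\,dm\right|\ll_{\Delta,r,\alpha}d^{-\delta}\prod_{j=0}^r\|F_j\|_{(\alpha)}.\]
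\end{theorem}

We derive it from an effective form of weak mixing.

\begin{theorem}\label{T:Twist}
Let $0<\alpha\leq1$. There exists $\delta=\delta(\Delta,\alpha)>0$ such that if $\int F\,dm=0$, then for all $n\geq1$ and $\theta\in\R$,
\[\left\|\sum_{k=1}^ne(k\theta)F\circ T^k\right\|_{L^2(m)}\ll_{\Delta,\alpha}n^{1-\delta}\|F\|_{(\alpha)}.\]
In particular, the spectral measure of $F$ gives mass $O(|I|^{2\delta}\|F\|_{(\alpha)}^2)$ to every interval $I\subseteq\R/\Z$.
\end{theorem}

We now return to Farey fractions. Let $p_i/q_i$, $i\in\Z$, enumerate $\FF(Q)\subseteq\R$. The points $x_i=\Delta h(p_i/q_i)a(Q)$ form a periodic orbit of $T$, with $Tx_i=x_{i+1}$ and $R(x_i)=Q^2(p_{i+1}/q_{i+1}-p_i/q_i)$. Let $\bA$ be a union of $\Delta$-orbits of primitive vectors in $\Z^2$, and let $\bA^*$ be the set of cosets $\Delta\gamma$ such that $(0,1)\in\bA\gamma$. Heersink \cite[Theorem 5 and its proof]{H2} showed that the orbit $(x_i)$ equidistributes with respect to $m$ as $Q\to\infty$, and that $(p_i,q_i)\in\bA$ if and only if $x_i\in\bA^*\times\TT$. When $\Delta$ is a principal congruence subgroup, this is a congruence condition on $(p_i,q_i)$.

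\begin{corollary}\label{C:Farey}
Let $\bA_0,\ldots,\bA_r$ be sets as above, let $z_0,\ldots,z_r>0$, and let $n_j$ and $d$ be as in Theorem \ref{T:Mix}. As $Q\to\infty$, the proportion of indices $i$ such that
\[(p_{i+n_j},q_{i+n_j})\in\bA_j\quad\text{and}\quad\frac{p_{i+n_j+1}}{q_{i+n_j+1}}-\frac{p_{i+n_j}}{q_{i+n_j}}\leq\frac{z_j}{Q^2}\qquad(0\leq j\leq r)\]
has a limit. For some $\delta=\delta(\Delta,r)>0$, this limit is
\[\prod_{j=0}^r\frac{\#\bA_j^*}{[\Gamma:\Delta]}\,m(R\leq z_j)+O_{\Delta,r}(d^{-\delta}).\]
\end{corollary}

Hall and Shiu \cite{HS} introduced the \emph{index} $\nu_Q(i)=(q_{i-1}+q_{i+1})/q_i$ of a Farey fraction. Boca, Gologan, and Zaharescu \cite{BGZ} proved that for each $n\geq1$, the average of $\nu_Q(i)\nu_Q(i+n)$ over a period tends, as $Q\to\infty$, to
\[A(n)=\int_\TT\nu\cdot\nu\circ T^n\,dm\qquad(\Delta=\Gamma).\]
They computed $A(1)\approx5.49$ and $A(2)\approx8.84$, proved that $A(n)\ll1+\log n$, and asked whether $A(n)$ is bounded. We have $\int\nu\,dm=3$, but $\nu\notin L^2(m)$, so mixing alone does not decide the question.

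\begin{theorem}\label{T:Index}
There is an absolute constant $\delta>0$ such that $A(n)=9+O(n^{-\delta})$.
\end{theorem}

\begin{remark}
We do not compute the exponents, and those given by the proof are very small. They depend on $\Delta$ only through the rate of mixing of the horocycle flow on $X$.
\end{remark}

\begin{remark}
In Corollary \ref{C:Farey}, distances are counted in the full Farey sequence. We make no claim about the map induced by $T$ on a proper union of sheets.
\end{remark}

\section{Twisted sums in $\Delta\bsl G$}\label{Sec:Twist}

Let $\|F\|_\Lip$ be the sum of $\sup|F|$ and the supremum of $|F(xb)-F(x)|/|b|$ over $x,xb\in\Omega$ with $0<|b|\leq1/2$. By \eqref{F:scale}, $\|F\|_{(\alpha)}\ll\|F\|_\Lip$. Conversely, suppose $\|F\|_{(\alpha)}\leq1$ and $0<\omega\leq1/2$. Let $F_\omega(x)$ be the average of $F(xb)$ against a smooth bump function on $\{|b|\leq\omega\}$, taken with respect to left Haar measure on $B$. Then
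\begin{equation}\label{Eq:smooth}
\sup|F_\omega|\leq1,\qquad\|F_\omega\|_\Lip\ll\omega^{-1},\qquad\|F_\omega-F\|_{L^1(m)}\leq\omega^\alpha.
\end{equation}
So we may work with Lipschitz functions.

Fix $F$ with $\|F\|_\Lip\leq1$, and $\theta\in[-1/2,1/2]$. For $x\in X$ and $L\geq1$, let $s_1<s_2<\cdots$ be the times $s\in(0,L]$ with $xh(s)\in\Omega$, and put
\[S_L(x)=\sum_je(j\theta)F(xh(s_j)),\qquad f_L(x)=\frac{|S_L(x)|}{L}\leq2.\]
Most of this section is devoted to the following bound.

\begin{proposition}\label{P:flow}
There is $\delta=\delta(\Delta)>0$ such that if $\int F\,dm=0$, then $\int f_L^2\,d\mu\ll_\Delta L^{-\delta}$, uniformly in $F$, $\theta$, and $L\geq1$.
\end{proposition}

For very small $\theta$, we will use the untwisted estimate.

\begin{lemma}\label{L:erg}
There is $c=c(\Delta)>0$ such that for $\theta=0$, we have $\|S_L-\kappa L\int F\,dm\|_{L^2(\mu)}\ll_\Delta L^{1-c}$.
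\end{lemma}

\begin{proof}
Let $\chi$ be a fixed Lipschitz function supported in $[0,1]$ with integral $1$, and let $\varphi(x)=\sum_{s:\,xh(s)\in\Omega}\chi(s)F(xh(s))$. Then $\varphi$ is bounded, $\int\varphi\,d\mu=\kappa\int F\,dm$, and $S_L(x)=\int_0^L\varphi(xh(s))\,ds+O(1)$. Clearly $\varphi(xh(s))=\varphi(x)+O(|s|)$. By \eqref{Eq:comm}, $\varphi(xb)=\varphi(x)+O(|b|)$ for small $b$, unless a vector of $\Lambda_x$ with slope in $[0,1]$ has height $1+O(|b|)$. This exception has measure $O(|b|)$ by Siegel's formula. Convolving on $G$ at scale $\omega$ therefore changes $\varphi$ by $O(\omega^{1/2})$ in $L^2(\mu)$, and gives a smooth function whose Sobolev norms of fixed order are $\omega^{-O(1)}$.

By Ratner's theorem \cite{R}, there are $c'>0$ and an $L^2$-Sobolev norm $\|\cdot\|_W$ such that $|\langle\psi(\cdot\,h(s)),\psi\rangle|\ll(1+|s|)^{-c'}\|\psi\|_W^2$ for all smooth $\psi$ on $X$ with mean zero. Apply this to the smoothed function minus its mean, and let $\omega$ be a small negative power of $L$.
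\end{proof}

\subsection{Sparse sets}
Until the final choice of constants in the proof of Proposition \ref{P:flow}, all implied constants are absolute. Define the boxes
\[\BB_\ell(\eta)=\{b(\tau,\sigma):|\tau|\leq\eta/\ell,\ |\sigma|\leq\eta/\ell^2\}.\]
Fix $L\geq4$. For $1\leq k\leq L$, call a Borel set $E\subseteq X$ \emph{$(k,\rho)$-sparse} if there is a probability measure $\beta$ on $\BB_{L/k}(1/20)$ such that
\[\beta(\{b:ybh(-s)\in E\})\leq\rho\quad\text{for \emph{every} $y\in X$ and $s\in[0,L]$.}\]
Integrating over $y$ shows that $\mu(E)\leq\rho$. For $E\subseteq X$, define
\[\capa_L(E)=\inf\Big\{L^{1/100}\mu(E_0)+\sum_{i\geq1}k_i^{1/100}\rho_i\Big\},\]
where the infimum is over all finite or countable covers of $E$ by Borel sets $E_0,E_1,\ldots$ in which $E_i$ is $(k_i,\rho_i)$-sparse for $i\geq1$. Then $\capa_L$ is monotone and countably subadditive, and $\mu\leq\capa_L$ on Borel sets. We estimate it on the sets
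\begin{align*}
V(\xi_1,\xi_2)&=\{x:\text{some nonzero $w\in\Lambda_x$ has }|w_1|\leq\xi_1L,\ |w_2|\leq\xi_2/L\},\\
C_L(\eta)&=\{x:\text{some $v\in\Lambda_x$ has }|v_1|\leq2L,\ |v_2-1|\leq\eta/L\}.
\end{align*}

\begin{lemma}\label{L:cap}
\begin{enumerate}[(a)]
\item If $0<\xi_1\leq2$ and $0<\xi_2\leq L^{1/4}$, then $\capa_L(V(\xi_1,\xi_2))\ll\xi_1^{49/50}\xi_2$.
\item If $0<\eta\leq1$, then $\capa_L(C_L(\eta))\ll\eta^{1/2}$.
\item If $1\leq U\leq L^{1/2}$, there is a Borel set $I_L(U)$ with $\capa_L(I_L(U))\ll U^{-1/10}$ such that for all $x\notin I_L(U)$, all intervals $J\subseteq[0,L]$, and all $u\in[0,U]$,
\[\#\{v\in\hat\Lambda_x:s(v)\in J,\ 1<v_2\leq1+u/L\}=\frac{6}{\pi^2}\frac{|J|}{L}u+O(U^{7/8}).\]
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Part (a).} We may take $w$ primitive. Let $E_0$ be the set of $x$ for which $w$ can be chosen with $|w_1|\leq4L^{1/2}$. By Siegel's formula,
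\[L^{1/100}\mu(E_0)\ll L^{1/100}\min(\xi_1,L^{-1/2})\xi_2\leq\xi_1^{49/50}\xi_2.\]
The rest is covered by the sets $E_W$ on which $w$ can be chosen with $W/2<|w_1|\leq W$, where $W=2^{-j}\xi_1L>4L^{1/2}$ and $j\geq0$.

Suppose $yb(0,\sigma)h(-s)\in E_W$, and let $w'\in\hat\Lambda_y$ correspond to $w$. Then $w_2=w_2'+\sigma w_1'$ and $w_1=w_1'+sw_2$. As $|sw_2|\leq\xi_2\leq W/4$, we get
\[W/4\leq|w_1'|\leq2W\quad\text{and}\quad|\sigma+w_2'/w_1'|\leq\frac{4\xi_2}{LW}.\]
Distinct ratios $w_2'/w_1'$ of this kind are at least $1/(4W^2)$ apart. So these $\sigma$ occupy a proportion $O(\xi_2W/L)$ of $[0,W^{-2}]$, which means that $E_W$ is $(5L/W,O(\xi_2W/L))$-sparse. Summing over $W$ proves (a).

\medskip
\noindent\textbf{A counting estimate.} For $1\leq k\leq L^{1/2}$, rescale the plane by $(w_1,w_2)\mapsto(w_1\sqrt k/L,w_2L/\sqrt k)$, and let $\lambda_k(x)$ be the length in the maximum norm of a shortest nonzero vector of the rescaled $\Lambda_x$. For $Y\geq1$, part (a) gives
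\begin{equation}\label{Eq:lambda}
\capa_L(\lambda_k\leq1/Y)\ll k^{1/100}/Y.
\end{equation}
If $\lambda_k(x)\gg1/Y$, the rescaled lattice has a fundamental parallelogram of diameter $O(Y)$. Hence, for any convex set $\mathcal R$ of rescaled diameter $O(\sqrt k)$ and any integer $d\geq1$,
\begin{equation}\label{Eq:count}
\#(d\Lambda_x\cap\mathcal R)=\frac{\operatorname{area}(\mathcal R)}{d^2}+O\left(\frac{\sqrt k\,Y}{d}+Y^2\right).
\end{equation}

For $0<U\leq L^{1/2}$ and $D\geq1$, put
\[Z_D(x)=\sum_{D\leq d<2D}\#\{v\in d\Lambda_x:|v_1|\leq2L,\ |v_2-1|\leq U/L\}.\]
We claim that for $Y\geq1$, $z>0$, and $k=\max(U,D^2Y^2)$,
\begin{equation}\label{Eq:Z}
\capa_L(Z_D\geq z)\ll\left(\frac{U}{Dz}+\frac1Y\right)k^{1/50}.
\end{equation}
Siegel's formula gives $\mu(Z_D\geq z)\ll U/(Dz)$, which suffices if $k>L^{1/2}$. Otherwise, by \eqref{Eq:lambda}, it is enough to show that $E=\{Z_D\geq z,\ \lambda_k>1/Y\}$ is $(k,O(U/(Dz)))$-sparse.

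Fix $y$ and $s$, and let $x_\tau=yb(\tau,0)h(-s)$ for $0\leq\tau\leq k/(20L)$. In the rescaled coordinates, $b(\tau,0)h(-s)$ has bounded entries, since $sk/L^2\leq1$. So if some $x_\tau$ lies in $E$, then $\lambda_k(y)\gg1/Y$. A vector of $d\Lambda_{x_\tau}$ counted by $Z_D(x_\tau)$ comes from some $v'\in d\Lambda_y$ with $|v_1'|\ll L$, $|v_2'-1|\ll k/L$, and $v_2'\geq1/3$. By \eqref{Eq:count} and $\sqrt k\geq DY$, there are $O(k/d^2)$ such $v'$. Each is counted only when $|(1+\tau)v_2'-1|\leq U/L$, which holds for a proportion $O(U/k)$ of the $\tau$. Thus the mean of $Z_D(x_\tau)$ over $\tau$ is $O(U/D)$, and Markov's inequality proves the claim.

\medskip
\noindent\textbf{Part (b).} Take $U=\eta$, $D=z=1$, and $Y=1/\eta$ in \eqref{Eq:Z}.

\medskip
\noindent\textbf{Part (c).} Let $I_L(U)$ be the union of $\{\lambda_U\leq U^{-1/8}\}$ and the sets $\{Z_D\geq UD^{-1/2}\}$ for $D=2^jU^{1/4}$, $j\geq0$. Apply \eqref{Eq:Z} with $Y=D^{1/2}$, so that $k\leq D^4$. Together with \eqref{Eq:lambda}, this gives
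\[\capa_L(I_L(U))\ll U^{1/100-1/8}+\sum_DD^{-21/50}\ll U^{-1/10}.\]
The region in (c) is a trapezoid $\mathcal R$ of area $|J|u/L+O(1)$. Count its primitive points by M\"obius inversion. For $d<U^{1/4}$, use \eqref{Eq:count} with $k=U$ and $Y=U^{1/8}$; these terms give $(6/\pi^2)\operatorname{area}(\mathcal R)+O(U^{3/4})$. The remaining terms contribute at most $\sum_DZ_D(x)\ll U^{7/8}$.
\end{proof}

For later use, we record a consequence of (c), which is trivial for bounded $U$: if $L\geq4$ and $0<U\leq L^{1/2}$, then
\begin{equation}\label{Eq:empty}
\mu(\{x:\text{no $v\in\hat\Lambda_x$ has }0<s(v)\leq L,\ 1<v_2\leq1+U/L\})\ll U^{-1/10}.
\end{equation}

\subsection{The mass of a twisted sum on a sparse set}
For $L\geq1$, define
\[g_L(x)=\sup_{b\in\BB_L(1/4)}f_L(xb),\qquad P(L)=\int f_L^2\,d\mu,\qquad P^*(L)=\int g_L^2\,d\mu.\]
(The superlevel sets of $g_L$ are projections of Borel sets, so $g_L$ is $\mu$-measurable.)

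Let $L=K\ell$ with $K$ a positive integer and $\ell\geq1$. The triangle inequality gives $f_L(x)\leq K^{-1}\sum_{i=0}^{K-1}f_\ell(xh(i\ell))$, and hence $P(L)\leq P(\ell)$. For $b=b(\tau,\sigma)\in\BB_L(1/4)$ and $s\in[0,L]$, \eqref{Eq:comm} gives $bh(s)=h(s)\tilde bh(s-s')$, where $\tilde b\in\BB_\ell(1/(2K))$ and $s-s'=O(1)$. Moving a point by $h(O(1))$ alters $O(1)$ terms at the ends of $S_\ell$ and multiplies the others by a common phase, so it changes $f_\ell$ by $O(1/\ell)$. Therefore
\begin{equation}\label{Eq:subdiv}
g_L(x)\leq\frac1K\sum_{i=0}^{K-1}\ \sup_{b\in\BB_\ell(1/(2K))}f_\ell(xh(i\ell)b)+O(1/\ell).
\end{equation}
Thus a twisted sum is dominated by shorter ones, and these are controlled on larger boxes. The next lemma exploits this.

\begin{lemma}\label{L:dom}
Let $L\geq4$, $1\leq\ell\leq L$, $0\leq s\leq L-\ell$, $H\geq1$, and $0<\delta\leq1/100$. Suppose that $P^*(\ell')\leq4H\ell'^{-\delta}$ for all $\ell'\in[1,\ell/10]$. Then for every Borel set $E$,
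\[\int_Eg_\ell(xh(s))^2\,d\mu(x)\ll\capa_L(E)\,H\ell^{-\delta}.\]
\end{lemma}

\begin{proof}
The integral over a set $E_0$ is at most $4\mu(E_0)\leq4L^{1/100}\mu(E_0)\ell^{-\delta}$. So it suffices to prove the bound $O(\rho k^\delta H\ell^{-\delta})$ when $E$ is $(k,\rho)$-sparse. Let $K=\lceil10k\rceil$ and $\ell'=\ell/K$. If $\ell'<1$, the bound follows from $\mu(E)\leq\rho$.

Otherwise, let $\tilde g(y)$ be the supremum of $f_{\ell'}(yb)$ over $b\in\BB_{\ell'}(1/20)$. By \eqref{Eq:subdiv},
\[g_\ell(xh(s))^2\ll\frac1K\sum_{i=0}^{K-1}\tilde g(xh(s+i\ell'))^2+\ell'^{-2}.\]
The measure $\beta$ attached to $E$ is supported in $\BB_{\ell'}(1/20)$, and a product of two elements of this box lies in $\BB_{\ell'}(1/4)$. Hence $\tilde g(yb)\leq g_{\ell'}(y)$ for $\beta$-almost every $b$. For $s_0\in[0,L]$, substitute $x=ybh(-s_0)$ and average over $b$ to get
\[\int_E\tilde g(xh(s_0))^2\,d\mu(x)\leq\iint1_E(ybh(-s_0))\,g_{\ell'}(y)^2\,d\beta(b)\,d\mu(y)\leq\rho P^*(\ell').\]
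The required integral is therefore $O(\rho H\ell'^{-\delta})=O(\rho k^\delta H\ell^{-\delta})$.
\end{proof}

\subsection{Proposition \ref{P:flow}}
We find $\delta\in(0,1/100]$ and $H\geq1$, depending only on $\Delta$, such that
\begin{equation}\label{Eq:hyp}
P(L)\leq HL^{-\delta}\quad\text{and}\quad P^*(L)\leq4HL^{-\delta}
\end{equation}
for all $L\geq1$. We argue by induction, assuming \eqref{Eq:hyp} at all scales in $[1,L/10]$. Below, $L=K\ell$ with an integer $K\geq10$ and $\ell\geq4$, and $C$ denotes absolute constants. By Lemmas \ref{L:cap}(b) and \ref{L:dom}, both applied at scale $\ell$,
\begin{equation}\label{Eq:cross}
\int_{C_\ell(\eta)}g_\ell^2\,d\mu\ll\eta^{1/2}H\ell^{-\delta}\qquad(0<\eta\leq1).
\end{equation}

\medskip
\noindent\textbf{Step 1: the bound for $P^*$.} Let $y\notin C_\ell(2/K)$ and $b\in\BB_\ell(1/(2K))$. By \eqref{Eq:comm}, $b$ multiplies the heights of vectors with slope in $[0,\ell]$ by factors within $1/(K\ell)$ of $1$, so none of them crosses height $1$. The order of the slopes is preserved, the values of $F$ change by $O(1/\ell)$, and the endpoint $\ell$ moves by $O(1)$. Hence $f_\ell(yb)=f_\ell(y)+O(1/\ell)$. For $y\in C_\ell(2/K)$, we use $f_\ell(yb)\leq g_\ell(y)$. Now \eqref{Eq:subdiv}, \eqref{Eq:cross}, and Minkowski's inequality give
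\[P^*(L)^{1/2}\leq(1+CK^{-1/4}+C\ell^{-1/2})K^{\delta/2}(HL^{-\delta})^{1/2}.\]
Fix $K$ to be a large absolute constant. The second bound in \eqref{Eq:hyp} follows, provided that $\delta$ is below, and $L$ is above, an absolute constant.

\medskip
\noindent\textbf{Step 2: raising the section.} Let $1\leq U\leq\min(K/4,L^{1/2})$, where $K$ will be chosen anew. For $u\in[0,U]$, put $w=1+u/L$. For $0\leq i<K$, put
\[x_i=xh(i\ell),\qquad z_i=S_\ell(x_i)/\ell,\qquad N_i(u)=\#\{v\in\hat\Lambda_x:0<s(v)\leq i\ell,\ 0<v_2\leq w\}.\]
Then
\[S_L(xa(w))=S_{w^2L}(xa(w))+O(U)=\sum_{i=0}^{K-1}e(\theta N_i(u))S_{w^2\ell}(x_ia(w))+O(U).\]
If $x_i\notin C_\ell(U/K)$, the sums $S_{w^2\ell}(x_ia(w))$ and $S_\ell(x_i)$ run over the same vectors, and so they differ by $O(1)$. In any case, both are at most $\ell g_\ell(x_i)+O(1)$ in absolute value, since $a(w)\in\BB_\ell(1/4)$. Thus
\[f_L(xa(w))\leq\left|\frac1K\sum_ie(\theta N_i(u))z_i\right|+\frac2K\sum_i(1_{C_\ell(U/K)}\,g_\ell)(x_i)+O(1/\ell).\]
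The mean square over $u\in[0,U]$ of the first term is at most $q(x)K^{-1}\sum_i|z_i|^2$, where
\[q(x)=\max_i\frac1K\sum_j|c_{ij}|\leq1,\qquad c_{ij}=\frac1U\int_0^Ue\big(\theta(N_i(u)-N_j(u))\big)\,du.\]
Suppose that $q(x)\leq q\leq1$ outside a Borel set $E$, so that $q(x)\leq q+(1-q)1_E(x)$. Take $L^2$ norms in $(x,u)$, using the invariance of $\mu$ under $a(w)$. Since $|z_i|=f_\ell(x_i)\leq g_\ell(x_i)$, the induction hypothesis, Lemma \ref{L:dom}, and \eqref{Eq:cross} yield
\begin{equation}\label{Eq:rec}
\left(\frac{P(L)}{HL^{-\delta}}\right)^{1/2}\leq\Big(\big(q+C(1-q)\capa_L(E)\big)^{1/2}+C(U/K)^{1/4}+C\ell^{-1/2}\Big)K^{\delta/2}.
\end{equation}

\medskip
\noindent\textbf{Step 3: small frequencies.} Suppose $0<|\theta|\leq\theta_0$ and $L\geq|\theta|^{-10}$, with $\theta_0$ small. Take $U=|\theta|^{-16/15}$, $K=\lceil U^2\rceil\leq|\theta|^{-3}$, and $E=I_L(U)$. Outside $E$, Lemma \ref{L:cap}(c) gives
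\[\theta(N_i(u)-N_j(u))=\theta(N_i(0)-N_j(0))+\frac6{\pi^2}\frac{i-j}{K}\theta u+O(|\theta|^{1/15}).\]
As $|\theta|U=|\theta|^{-1/15}$, we get $|c_{ij}|\ll|\theta|^{1/15}K/|i-j|$ for $i\neq j$. So we may take $q\ll|\theta|^{1/20}$. Also $\capa_L(E)\ll|\theta|^{1/10}$, and $K^{\delta/2}\leq|\theta|^{-3/200}$. The right side of \eqref{Eq:rec} is therefore $O(|\theta|^{1/40-3/200})=O(|\theta|^{1/100})$. Fix an absolute $\theta_0>0$ for which this is at most $1$.

\medskip
\noindent\textbf{Step 4: large frequencies.} Suppose $\theta_0<|\theta|\leq1/2$. Take $E=I_L(U)\cup V(2,\eta)$. By Lemma \ref{L:cap}, we can fix absolute constants $U$ and $\eta$ such that $C\capa_L(E)\leq1/2$ in \eqref{Eq:rec}, and such that the count in Lemma \ref{L:cap}(c) is at least $3$ when $u=U$ and $|J|\geq L/4$.

Let $x\notin E$ and $i-j\geq K/4$. Then $N_i(u)-N_j(u)$ is nondecreasing in $u$ and grows by at least $3$ on $[0,U]$. Since $x\notin V(2,\eta)$, its jumps have size $1$ and are more than $\eta$ apart. It therefore takes two consecutive values on the intervals of length $\eta$ on either side of its second jump, and so
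\[|c_{ij}|=|c_{ji}|\leq1-\frac{\eta}{U}\big(2-|1+e(\theta)|\big)\leq1-\frac{2\eta}{U}(1-\cos\pi\theta_0).\]
For each $i$, at least a quarter of the indices $j$ satisfy $|i-j|\geq K/4$. So we may take $q=1-\eta(1-\cos\pi\theta_0)/(2U)$. The first term in the bracket in \eqref{Eq:rec} is then at most $((1+q)/2)^{1/2}$, which is less than $1$ and independent of $K$. Fix $K$ to be a large absolute constant. The right side of \eqref{Eq:rec} is now at most $1$, provided that $\delta$ is below, and $L$ is above, an absolute constant.

\medskip
\noindent\textbf{Step 5: the initial range.} Let $L_0$ be an absolute constant beyond which Steps 1 and 4 apply. For $L\leq L_0$, \eqref{Eq:hyp} holds if $H\geq4L_0$. It remains to bound $P(L)$ when $|\theta|\leq L^{-1/10}$. Put $\ell=L/\lfloor L^{19/20}\rfloor\asymp L^{1/20}$. All phases in $S_\ell$ are $1+O(L^{-1/20})$. Since $\int F\,dm=0$, Lemma \ref{L:erg} gives
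\[P(L)\leq P(\ell)\ll_\Delta L^{-c/10}+L^{-1/10}.\]
Decreasing $\delta$ and increasing $H$ in terms of $\Delta$ completes the induction.\qed

\subsection{Theorem \ref{T:Twist}}
Let $\|F\|_\Lip\leq1$ and $\int F\,dm=0$, and put $L=n/\kappa$. For $x\in\Omega$ and $s\in[0,1)$, we have
\[S_L(xh(s))=\sum_{k=1}^Ne(k\theta)F(T^kx),\]
where $N$ is the number of returns of $xh(s)$ in $(0,L]$. This differs from the sum up to $n$ by at most $|N-n|$. By \eqref{F:transfer} and Lemma \ref{L:erg} for the constant function, $N-n$ has norm $O(n^{1-c})$ in $L^2(dm\,ds)$. So \eqref{F:transfer} and Proposition \ref{P:flow} prove the theorem for Lipschitz functions. For general $F$, apply this to $F_\omega-\int F_\omega\,dm$ and use \eqref{Eq:smooth}, with $\omega$ a small negative power of $n$.

If $\sigma_F$ is the spectral measure, then
\[\left\|\sum_{k=1}^ne(-k\theta)F\circ T^k\right\|_{L^2(m)}^2=\int\left|\sum_{k=1}^ne(k(\theta'-\theta))\right|^2d\sigma_F(\theta').\]
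Taking $n\asymp1/|I|$ and $\theta\in I$ gives the bound for $\sigma_F(I)$.\qed

\medskip
Integrating the last identity against $d\sigma_F(\theta)$ gives $\sum_{|k|<n}(n-|k|)|c_F(k)|^2$, where $c_F(k)=\int F\cdot\overline{F\circ T^k}\,dm$. Hence there is $\delta_1=\delta_1(\Delta)\in(0,1/4]$ such that
\begin{equation}\label{Eq:Ces}
\sum_{|k|\leq n}|c_F(k)|^2\ll_\Delta n^{1-2\delta_1}\qquad\text{whenever }n\geq1,\ \|F\|_\Lip\leq1,\ \int F\,dm=0.
\end{equation}

\section{Mixing and the statistics of distant Farey fractions}\label{Sec:Mix}

In this section, implied constants may depend on $\Delta$, $r$, and $\alpha$.

\begin{lemma}\label{L:prod}
If $\|F\|_\Lip\leq1$ and $j\geq0$, then $\|F\cdot\overline{F\circ T^j}\|_{(1/3)}\ll1+j$.
\end{lemma}

\begin{proof}
We may assume that $\omega=|b|$ is small. Let $S=\omega^{-1/3}$. Suppose that $s_j(x)\leq S$, and that no vector in $\hat\Lambda_x$ with slope in $[0,S]$ has height within $2\omega S$ of $1$. By \eqref{Eq:comm}, $xb\in\Omega$ and $T^j(xb)=(T^jx)b(\tau+\sigma s_j(x),\sigma)$, so the product changes by $O(\omega S)$. The first condition fails on a set of measure $O(j/S)$, since $R$ is integrable. The second fails on a set of measure $O(\omega S^2)$, by \eqref{F:transfer} and Siegel's formula.
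\end{proof}

\subsection{Theorem \ref{T:Mix}}
We prove the following stronger statement by induction on $r\geq0$; the theorem is the case $\varphi=1$.

\medskip
\noindent$(\mathrm M_r)$\quad\emph{For each $\alpha$ there is $\delta>0$ with the following property. Let $0<\zeta\leq1$. Suppose that $\|F_j\|_{(\alpha)}\leq1$, $n_j-n_{j-1}\geq1/\zeta$, $|\varphi|\leq1$, and $\|\varphi\circ T-\varphi\|_{L^1(m)}\leq\zeta$. Then}
\[I:=\int\varphi\prod_{j=0}^rF_j\circ T^{n_j}\,dm=\int\varphi\,dm\prod_{j=0}^r\int F_j\,dm+O(\zeta^\delta).\]

For $r=0$, replace $F_0$ by the average of $F_0\circ T^k$ over $1\leq k\leq\lceil\zeta^{-1/2}\rceil$. This changes $I$ by $O(\zeta^{1/2})$, and Theorem \ref{T:Twist} with $\theta=0$ applies.

Let $r\geq1$, and let $\delta'\leq1$ be the exponent in $(\mathrm M_{r-1})$ for $\alpha=1/3$. By \eqref{Eq:smooth}, with $\omega$ a small power of $\zeta$, it suffices to treat the case $\|F_j\|_\Lip\leq1$. By $(\mathrm M_{r-1})$, we may assume $\int F_r\,dm=0$. We may also assume that $n_0=0$ and that $\zeta$ is small. Put
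\[n=n_r,\qquad M=\lfloor\zeta^{-\delta'/(20r)}\rfloor,\qquad U=M^{\delta_1},\qquad y_i=1-\frac{iU}{n}\quad(0\leq i\leq M).\]
Note that $1-y_i\leq M^2/n\leq M^2\zeta$. For $1\leq j\leq r$, define
\[N_{j,i}(x)=\#\{1\leq k\leq n_j:T^kx\notin\Omega_{y_i}\}.\]
This is nondecreasing in $i$ and $j$, and $\int N_{r,M}\,dm\leq2MU\leq2M^2$.

If $x$ and the points $T^{n_j+k}x$, $1\leq k\leq N_{j,i}(x)$, all lie in $\Omega_{y_i}$, then $T_{y_i}^{n_j}x=T^{n_j+N_{j,i}(x)}x$. Treating the event $N_{j,i}>\sqrt n$ by Markov's inequality, we see that this holds outside a set of measure $O(M^2n^{-1/2})$. Let $\varphi_i(x)=\varphi(xa(y_i))$ on $\Omega_{y_i}$, and $\varphi_i=0$ elsewhere. By \eqref{F:scale} and the Lipschitz bounds, for each $i$ we have
\[I=\int\varphi_i(x)F_0(x)\prod_{j=1}^rF_j(T^{n_j+N_{j,i}(x)}x)\,dm(x)+O(M^2\zeta^{1/2}).\]
Averaging over $1\leq i\leq M$ and removing $F_0$ by the Cauchy--Schwarz inequality gives
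\begin{equation}\label{Eq:CS}
|I|^2\ll\frac1{M^2}\sum_{i\leq i'}\left|\int\varphi_i\overline{\varphi_{i'}}\prod_{j=1}^rF_j(T^{n_j+N_{j,i}}x)\overline{F_j(T^{n_j+N_{j,i'}}x)}\,dm\right|+M^4\zeta.
\end{equation}

Fix $i\leq i'$, and partition $\Omega$ according to the values $p_j=N_{j,i}$ and $p_j'=N_{j,i'}$. The parts on which some value exceeds $M^3$ have total measure $O(1/M)$. For each of the $O(M^{6r})$ other parts, let $\psi$ be its characteristic function multiplied by $\varphi_i\overline{\varphi_{i'}}$. We have $N_{j,i}\circ T=N_{j,i}$ outside a set of measure $O(M^2\zeta)$, and $\|\varphi_i\circ T-\varphi_i\|_{L^1(m)}\ll M^2\zeta$ by \eqref{F:scale}. Hence $\|\psi\circ T-\psi\|_{L^1(m)}\ll M^2\zeta$.

We can thus apply $(\mathrm M_{r-1})$ to $\psi$ and the functions $F_j\cdot\overline{F_j\circ T^{p_j'-p_j}}$ at the times $n_j+p_j$. These functions have norm $O(M^3)$ by Lemma \ref{L:prod}, and the times are at least $1/(2\zeta)$ apart. Writing $N_i=N_{r,i}$, we obtain from \eqref{Eq:CS} that
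\begin{equation}\label{Eq:I2}
|I|^2\ll\frac1{M^2}\sum_{i,i'}\int|c_{F_r}(N_{i'}-N_i)|\,dm+\frac1M+M^{9r+4}\zeta^{\delta'}.
\end{equation}
The last two terms are bounded by a positive power of $\zeta$.

Let $\mathcal E(x)$ be the number of $i'\in\{1,\ldots,M\}$ with $N_{i'}(x)=N_{i'-1}(x)$. The other indices $i'$ give distinct values of $N_{i'}$. So the Cauchy--Schwarz inequality and \eqref{Eq:Ces} show that for each $i$,
\[\sum_{i'}|c_{F_r}(N_{i'}-N_i)|\ll\mathcal E+M^{1/2}(1+N_M)^{1/2-\delta_1}.\]
By Jensen's inequality, the second term has integral $O(M^{1/2}(MU)^{1/2-\delta_1})=O(M^{1-\delta_1/2})$.

Finally, suppose $N_{i'}(x)=N_{i'-1}(x)$. Since $s_n(x)\geq n$, no vector in $\hat\Lambda_x$ has slope in $(0,n]$ and height in $(y_{i'},y_{i'-1}]$. So for $s\in[0,1)$, the point $xh(s)a(y_{i'})$ has no primitive vector with slope in $(0,n/2]$ and height in $(1,1+U/n]$. By \eqref{F:transfer} and \eqref{Eq:empty}, such $x$ form a set of measure $O(U^{-1/10})$. Thus $\int\mathcal E\,dm\ll M^{1-\delta_1/10}$, and the first term of \eqref{Eq:I2} is $O(M^{-\delta_1/10})$. This proves $(\mathrm M_r)$.\qed

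\subsection{Corollary \ref{C:Farey}}
Let $F_j$ be the characteristic function of $\bA_j^*\times\{(t,t')\in\TT:tt'\geq1/z_j\}$. The second factor is convex, so $\|F_j\|_{(1/2)}\ll1$. The proportion in question is the average of $\prod_jF_j\circ T^{n_j}$ over the orbit $(x_i)$. This function is continuous almost everywhere, because $T$ is piecewise linear. By Heersink's equidistribution theorem, the average tends to $\int\prod_jF_j\circ T^{n_j}\,dm$, and Theorem \ref{T:Mix} applies.\qed

\section{The correlations of the Farey index}\label{Sec:Index}

Throughout this section, $\Delta=\Gamma$. The index is large only near small denominators, so we need to know that two small denominators are rarely exactly $n$ steps apart. The following bound improves on the trivial bound $\epsilon^2$, uniformly in $n$.

\begin{lemma}\label{L:cusp}
For all $n\geq1$ and $0<\epsilon\leq1$, we have $m(\Omega_\epsilon\cap T^{-n}\Omega_\epsilon)\ll\epsilon^{21/10}$.
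\end{lemma}

\begin{proof}
We may assume that $Y=1/(2\epsilon)$ is large. For $x\in\Omega$ and $j\geq1$, let $N_j(x,y)$ be the number of vectors in $\hat\Lambda_x$ with slope in $(0,s_j(x)]$ and height at most $y$. For $y\in[Y,2Y]$, we have $\Omega_\epsilon\subseteq\Omega_{1/y}$. Applying \eqref{F:scale} to $\Omega_{1/y}$ and averaging over $y$ gives
\begin{equation}\label{Eq:avg}
m(\Omega_\epsilon\cap T^{-n}\Omega_\epsilon)\leq\frac{4\epsilon^2}{Y}\int_Y^{2Y}m(\{x:N_j(x,y)=n\text{ for some }j\})\,dy.
\end{equation}

The separation of slopes gives $N_j(x,y)\leq s_j(x)y^2$. On the other hand, the vectors $v,v'$ of two consecutive returns form a basis of $\Lambda_x$. The vectors $kv+k'v'$, with $k,k'\geq1$ coprime and $k+k'\leq y$, are primitive, have slopes between those of $v$ and $v'$, and have height at most $y$. Hence $N_j(x,y)\gg jy^2$. Put $S=\max(1,n/(4Y^2))$. It follows that $N_j(x,y)=n$ with $y\in[Y,2Y]$ forces $j\ll S$ and $s_j(x)\geq S$.

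For fixed $x$, the set of $y\in[Y,2Y]$ with $N_j(x,y)=n$ is an interval, and it is nonempty for only $O(S)$ values of $j$. From each of these intervals, discard the points within $1/(2S)$ of its upper endpoint. The total length discarded is $O(1)$, so it contributes $O(\epsilon^2/Y)$ to \eqref{Eq:avg}.

For each remaining $y$, no vector in $\hat\Lambda_x$ has slope in $(0,S]$ and height in $(y,y+1/(2S)]$. Then for $s\in[0,1/2)$, the point $xh(s)a(y)$ lies in the set in \eqref{Eq:empty} with $L=Sy^2/2$ and $U=y/4\leq L^{1/2}$. By \eqref{F:transfer}, for each fixed $y$ this happens on a set of $x$ of measure $O(Y^{-1/10})$. The lemma follows from \eqref{Eq:avg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Index}]
For an integer $Z\geq1$, let $\nu_Z=\min(\nu,Z)$. This is a sum of $Z$ characteristic functions of convex sets, so $\|\nu_Z\|_{(1/2)}\ll Z$. Since $\nu\leq2/(t\circ T)$, we have $\int\nu_Z\,dm=3+O(1/Z)$. Theorem \ref{T:Mix} gives, for an absolute $\delta>0$,
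\[\int\nu_Z\cdot\nu_Z\circ T^n\,dm=9+O(Z^{-1}+Z^2n^{-\delta}).\]

To remove the truncation, consider the set on which one of $t\circ T$ and $t\circ T^{n+1}$ lies in $(2^{-i-1},2^{-i}]$ and the other lies in $(2^{-j-1},2^{-j}]$, where $0\leq i\leq j$. On this set, $\nu\cdot\nu\circ T^n\ll2^{i+j}$. By Lemma \ref{L:cusp}, its measure is $O(\min(2^{-2j},2^{-21i/10}))$. Its contribution to $A(n)$ is therefore
\[\ll(2^{i-j})^{31/60}(2^{j-11i/10})^{29/60}\leq2^{-j/30}.\]
The truncation affects only those sets with $2^j\gg Z$, and their total contribution is $O(Z^{-1/40})$. Thus $A(n)=9+O(Z^{-1/40}+Z^2n^{-\delta})$, and we take $Z=\lceil n^{\delta/3}\rceil$.
\end{proof}

\end{document}
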